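\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\K}{\mathcal K}
\newcommand{\p}{\partial}
\newcommand{\bt}{{\bf t}}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Collisions of poles in elliptic solutions to the Toda lattice hierarchy
and the completed Ruijsenaars-Schneider model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prokofev and Zabrodin showed that the zeros of an elliptic tau-function of the 2D Toda
lattice hierarchy, while they stay distinct, follow the Hamiltonian flows of the elliptic
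Ruijsenaars-Schneider model. We extend this to a global one-to-one correspondence which
includes all collisions. For any lattice step $\eta$, every elliptic tau-function is entire in
the times. Those with $N$ zeros and no stationary factor form, modulo gauge transformations,
a holomorphic symplectic manifold. It contains the Ruijsenaars-Schneider phase space as a
dense open set, and all the flows on it are complete. If $\eta$ is not a torsion point of
order at most $N$, this manifold is the relative compactified Jacobian of all spectral curves,
singular ones included. In this case each spectral curve and each initial position of the
zeros carry exactly $N!$ solutions, counted with multiplicity.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and result}

The unknown functions of the 2D Toda lattice (2DTL) hierarchy \cite{UT84} depend on a variable
$x$, which enters through shifts by a step $\eta$, and on the times
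$\bt=(t_1,t_2,\ldots;\bar t_1,\bar t_2,\ldots)$. This paper is about the solutions that are
elliptic in $x$.

Airault, McKean and Moser \cite{AMM77} discovered that poles of soliton equations move as
integrable systems of particles. For the Kadomtsev-Petviashvili (KP) equation the system is the
Calogero-Moser model. Krichever \cite{Kr80} treated the elliptic case, and Shiota \cite{Sh94}
identified all higher flows in the rational case. For the Toda equation, Krichever and Zabrodin
\cite{KZ95} obtained the Ruijsenaars-Schneider (RS) model \cite{RS86,Ru87}. Its higher flows
were matched with those of the hierarchy in \cite{Il07} for rational solutions and in
\cite{PZ19} for trigonometric ones. The elliptic case is the main result of Prokofev and
Zabrodin \cite{PZ21}. They proved that distinct zeros of an elliptic tau-function obey
Hamiltonian equations in every time, and that the Hamiltonians are the expansion coefficients
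of the spectral curve at two marked points.

That theorem is local in time and goes in one direction, from solutions to particles. Zeros do
collide at finite complex times, and the RS variables are singular there. For the KP hierarchy
collisions are understood. Wilson \cite{Wi98} completed the rational Calogero-Moser phase space
and identified it with the space of rational solutions. The elliptic case was studied by
Treibich and Verdier \cite{TV90} and by Ben-Zvi and Nevins \cite{BN08,BN11}.

Less is available for the Toda hierarchy. The trigonometric RS phase space has a completion by
pairs of matrices \cite{Ob04}. An elliptic Toda/RS correspondence with collisions was announced
in \cite{BN08}. The closest work is that of Penciak \cite{Pe19}, who described a completed RS
phase space by sheaves on a ruled surface and the RS flows by regluing these sheaves. The
correspondence with Toda solutions is deferred there to a forthcoming paper, which to our
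knowledge has not appeared. Krichever and Shiota \cite{KS08} proved that abelian solutions of the
Toda equation are algebro-geometric, assuming a reduced irreducible divisor and a Zariski dense
group of shifts.

We prove the correspondence for the whole hierarchy, with no assumption on the zeros, on the
spectral curve or on the step. Let $\Lambda$ be the period lattice, $E=\C/\Lambda$ and
$\eta\notin\Lambda$. Let $\ord\eta\le\infty$ be the order of $\eta$ in $E$. An \emph{elliptic
tau-function of degree $N$} is a non-zero tau-function of the hierarchy, entire in $x$ and
holomorphic in $\bt$ on some convex open set, of the form
\begin{equation}\label{ansatz}
\tau(x,\bt)=f(\bt)\,e^{bx}\prod_{i=1}^N\sigma\bigl(x-x_i(\bt)\bigr).
\end{equation}
Here $b$ is a constant and $X(\bt)=\sum_ix_i(\bt)$ is holomorphic. The individual $x_i$ may
coincide or branch, and $f$ is allowed to vanish. In \cite{PZ21} the factor $f$ is set equal to
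$\exp(-\sum mt_m\bar t_m)$. We leave it free, which is necessary already for $N=1$ (section
\ref{s:ex}). We identify tau-functions that differ by a \emph{gauge factor}
\begin{equation}\label{gauge}
\exp\Bigl(a+a_0x+\sum_{m\ge1}(a_mt_m+\bar a_m\bar t_m)\Bigr).
\end{equation}

Call $\tau$ \emph{primitive} if there is no progression $a+\eta\Z$ on which it vanishes for all
$\bt$. This is automatic if $\ord\eta>N$. Call a divisor $\sum_ix_i$ on $E$ \emph{regular} if
$x_i-x_j\ne0,\pm\eta$ for $i\ne j$. The RS phase space $M^\circ$, its integrals
$I=(I_1,\ldots,I_N)$ and the Hamiltonians $H_m,\bar H_m$ are recalled in section \ref{s:RS}.

\begin{theorem}\label{T1}
Let $\eta\notin\Lambda$ and $N\ge1$.
\begin{enumerate}
\item[(a)] Every elliptic tau-function extends to an entire function of $x$ and $\bt$. At no
value of $\bt$ does it vanish identically in $x$.
\item[(b)] The set $M$ of gauge classes of primitive elliptic tau-functions of degree $N$ is a
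connected holomorphic symplectic manifold of dimension $2N$. The divisor of zeros of
$\tau(x,0)$ is a holomorphic map $D:M\to\Sym^NE$. The classes with regular $D$ form a dense open
subset, and the positions and $t_1$-velocities of the zeros identify it symplectically with
$M^\circ$.
\item[(c)] The integrals $I_k$ extend holomorphically to $M$. Translations of $t_m$ and
$\bar t_m$ are complete Hamiltonian flows on $M$, with Hamiltonians $H_m$ and $\bar H_m$.
\item[(d)] Every elliptic tau-function is obtained from a primitive one, possibly of degree zero,
by a finite number of the explicit transformations \eqref{factor}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Let $\ord\eta>N$ and $B=\C^{N-1}\times\C^*$. Then the spectral curve $C_I$ is reduced and
irreducible for every $I\in B$, and $M$ is isomorphic over $B$ to the relative compactified
Jacobian of the family $\{C_I\}$. In particular, $I:M\to B$ is proper. The map
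\[
(I,D):M\longrightarrow B\times\Sym^NE
\]
is finite and flat of degree $N!$. Thus, for any values of the integrals and any initial
divisor of zeros, there are exactly $N!$ solutions, counted with multiplicity.
\end{theorem}

The restriction on $\eta$ in Theorem \ref{T2} cannot be dropped (section \ref{s:ex}).

The proofs rest on three facts. A collision cannot persist for all times (Lemma
\ref{L:collide}). A solution is determined by the positions and velocities of its zeros at one
regular moment (Lemma \ref{L:unique}). The theta function of a spectral sheaf never vanishes
identically along $E$, however singular the curve is (Lemma \ref{L:adm}).

Several tools are borrowed. Moving a point into the regular locus by the flows is an idea of
Wilson \cite{Wi98}. The pole conditions in section \ref{s:unique} come from
\cite{Kr80,KZ95,PZ21}. The ruled surface and the regluing flows are those of \cite{Pe19}, and
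Lemma \ref{L:recon} is a form of the spectral correspondence \cite{BNR89,Pe19}. Section
\ref{s:tau} uses Krichever's Baker-Akhiezer construction, in the form for sheaves of
\cite{SW85}. The degree $N!$ has a known analogue for the rational Calogero-Moser space
\cite{EG02}.

\subsection{Elliptic Ruijsenaars-Schneider model}\label{s:RS}

For $\omega\in\Lambda$ put $\delta_\omega=\zeta(x+\omega)-\zeta(x)$. Then
$\sigma(x+\omega)=\varepsilon_\omega e^{\delta_\omega(x+\omega/2)}\sigma(x)$ with
$\varepsilon_\omega=\pm1$. Legendre's relation says that
$\delta_\omega\omega'-\delta_{\omega'}\omega=\pm2\pi i$ for a basis $\omega,\omega'$ of
$\Lambda$.

A point $q\in M^\circ$ is a regular divisor $\sum_ix_i$ together with velocities
$\dot x_i\in\C^*$. Write $x_{ij}=x_i-x_j$. The momenta are defined by
\[
\dot x_i=e^{p_i}\prod_{j\ne i}\frac{\sigma(x_{ij}+\eta)}{\sigma(x_{ij})}.
\]
Shifting a coordinate by a period changes the momenta by constants, so the form
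$\Omega=\sum_idp_i\wedge dx_i$ is well defined on $M^\circ$. The functions
\begin{equation}\label{Ik}
I_k=\sum_{|J|=k}\ \prod_{i\in J}\dot x_i\prod_{\substack{i,j\in J\\ i<j}}
\frac{\sigma^2(x_{ij})}{\sigma(x_{ij}+\eta)\sigma(x_{ij}-\eta)},\qquad k=1,\ldots,N,
\end{equation}
are in involution \cite{Ru87}. We set $I_0=1$.

For fixed regular positions, $I_k$ is a homogeneous polynomial of degree $k$ in the velocities.
These polynomials vanish together only at the origin: if exactly $k$ velocities are non-zero,
then $I_k$ is a single non-zero term. By B\'ezout's theorem,
\begin{equation}\label{bezout}
\dot x\mapsto I\ \text{ is a finite map }\C^N\to\C^N\text{ of degree }N!.
\end{equation}

The Lax matrix is
\begin{equation}\label{Lax}
L_{ij}(\lambda)=\dot x_i\,\phi(x_{ij}-\eta,\lambda),\qquad
\phi(x,\lambda)=\frac{\sigma(x+\lambda)}{\sigma(x)\sigma(\lambda)}.
\end{equation}
The elliptic Cauchy determinant gives \cite{Ru87,PZ21}
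\begin{equation}\label{R}
R(z,\lambda):=\sigma(\lambda)\det\bigl(z-L(\lambda)\bigr)
=\sum_{n=0}^N\frac{\sigma(\lambda-n\eta)}{\sigma^n(\eta)}\,I_nz^{N-n}.
\end{equation}
The marked points of the curve $R=0$ are $P_\infty=(z=\infty,\lambda=0)$ and
$P_0=(z=0,\lambda=N\eta)$. We have $\p_\lambda(z^{-N}R)=1$ at $P_\infty$ and
$\p_\lambda R=I_N\sigma^{-N}(\eta)\ne0$ at $P_0$. Hence exactly one branch passes through each of
them:
\begin{equation}\label{branch}
\lambda_\infty(z)=\sum_{m\ge1}H_mz^{-m},\qquad
\lambda_0(z)=N\eta-\sum_{m\ge1}\bar H_mz^m.
\end{equation}
The coefficients $H_m,\bar H_m$ are polynomials in $I_1,\ldots,I_N,I_N^{-1}$, and $H_1=I_1$.
They are the Hamiltonians of \cite{PZ21}.

\subsection{Organization of the paper}

Section \ref{s:toda} lists the facts about the hierarchy that we use. In section \ref{s:ell} we
study the zeros of an arbitrary elliptic tau-function. Section \ref{s:curve} introduces sheaves
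on the spectral curve, and section \ref{s:tau} builds an entire tau-function from each of them.
The motion of its zeros is computed in section \ref{s:dyn}. Both theorems are proved in section
\ref{s:M}. Section \ref{s:ex} works out the cases $N=1,2$.

\section{The 2D Toda lattice hierarchy}\label{s:toda}

The material of this section is from \cite[Chapter 1]{UT84}, in the conventions of
\cite{PZ21}. Let $\T_K\cong\C^{2K}$ be the space of times with $t_m=\bar t_m=0$ for $m>K$, and
let $\T=\bigcup_K\T_K$. The words ``open'', ``near'' and ``holomorphic'' refer to the restriction
to each $\T_K$. The letter $s$ stands for any one of the times, and a dot for $\p_{t_1}$. Put
\[
\xi(\bt,z)=\sum_{m\ge1}t_mz^m,\qquad \bar\xi(\bt,z)=\sum_{m\ge1}\bar t_mz^{-m}.
\]
The symbol $\bt\pm[z^{-1}]$ shifts each $t_m$ by $\pm z^{-m}/m$, and $\bt\pm\overline{[z]}$
shifts each $\bar t_m$ by $\pm z^m/m$. These shifts are understood as Taylor series.

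A tau-function is a solution of the bilinear relation
\begin{multline}\label{bil}
\res_z\,z^{n-1}e^{\xi(\bt-\bt',z)}\,\tau(x,\bt-[z^{-1}])\,\tau(x'+\eta,\bt'+[z^{-1}])\\
=\res_z\,z^{n-1}e^{\bar\xi(\bt-\bt',z)}\,\tau(x+\eta,\bt-\overline{[z]})\,
\tau(x',\bt'+\overline{[z]})
\end{multline}
for all $x-x'=n\eta$, $n\in\Z$. Here $\res_z$ is the coefficient of $z^{-1}$, and both sides are
expanded in powers of $\bt-\bt'$. Translations of the times and the factors \eqref{gauge}
preserve this relation.

Write $\tau^\pm=\tau(x\pm\eta,\bt)$. Differentiating \eqref{bil} once at $x'=x$, $\bt'=\bt$
gives
\begin{align}
\tau(x,\bt-[z^{-1}])\,\tau(x+\eta,\bt+[z^{-1}])
&=\tau\tau^++\sum_{m\ge1}z^{-m}(\tau\,\p_{t_m}\tau^+-\tau^+\p_{t_m}\tau),\label{fayp}\\
\tau(x,\bt+\overline{[z]})\,\tau(x+\eta,\bt-\overline{[z]})
&=\tau\tau^+-\sum_{m\ge1}z^{m}(\tau\,\p_{\bar t_m}\tau^+-\tau^+\p_{\bar t_m}\tau).\label{faym}
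\end{align}
Another consequence is the Toda equation
\begin{equation}\label{toda}
\tau\,\p_{t_1}\p_{\bar t_1}\tau-\p_{t_1}\tau\,\p_{\bar t_1}\tau=-\tau^+\tau^-.
\end{equation}

The wave functions are $\psi=z^{x/\eta}e^{\xi}w$ and $\bar\psi=z^{x/\eta}e^{\bar\xi}\bar w$,
where
\begin{equation}\label{wave}
w=\frac{\tau(x,\bt-[z^{-1}])}{\tau(x,\bt)}=1+O(z^{-1}),\qquad
\bar w=\frac{\tau(x+\eta,\bt-\overline{[z]})}{\tau(x,\bt)}=w_0+O(z).
\end{equation}
Both satisfy the linear problems
\begin{equation}\label{lin}
\p_{t_m}\Psi=\sum_{j=0}^mb_{mj}(x)\Psi(x+j\eta),\qquad
\p_{\bar t_m}\Psi=\sum_{j=1}^m\bar b_{mj}(x)\Psi(x-j\eta).
\end{equation}
The $b_{mj}$ are determined by requiring that $\psi$ satisfy the first equation up to
$z^{x/\eta}e^{\xi}O(z^{-1})$. The $\bar b_{mj}$ are determined by requiring that $\bar\psi$
satisfy the second one up to $z^{x/\eta}e^{\bar\xi}O(1)$. They are therefore polynomials in
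shifts of the coefficients of $w,\bar w$ and of $1/w_0$. The first linear problem is
\begin{equation}\label{lin1}
\dot\Psi(x)=\Psi(x+\eta)+v(x)\Psi(x),\qquad v=\p_{t_1}\log(\tau^+/\tau).
\end{equation}

The derivatives $\beta_s=\p_s\log\tau$ are recovered from the wave functions. With
$\hat w(x)=\bar w(x-\eta)/w_0(x-\eta)$, we have
\begin{equation}\label{beta}
\begin{aligned}
\sum_{m\ge1}\beta_{t_m}z^{-m-1}&=\Bigl(\p_z-\sum_{j\ge1}z^{-j-1}\p_{t_j}\Bigr)\log w,\\
\sum_{m\ge1}\beta_{\bar t_m}z^{m-1}&=-\Bigl(\p_z+\sum_{j\ge1}z^{j-1}\p_{\bar t_j}\Bigr)\log\hat w.
\end{aligned}
\end{equation}

We also need the converse, which is the existence theorem for the tau-function. Suppose that
series $w=1+O(z^{-1})$ and $\bar w=w_0+O(z)$ are given for $x$ in a progression $x_0+\eta\Z$.
Suppose that their coefficients are power series in $\bt-\bt^0$, that $w_0$ is invertible, and
that \eqref{lin} holds. Then the form $\beta=\sum_s\beta_sds$ defined by \eqref{beta} is closed,
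and
\begin{equation}\label{betashift}
\beta(x+\eta)-\beta(x)=d\log w_0(x).
\end{equation}
Moreover, any $\tau$ with $d\log\tau=\beta$ and $\tau^+/\tau=w_0$ satisfies \eqref{wave} and
\eqref{bil}.

\section{Elliptic tau-functions and double-Bloch wave functions}\label{s:ell}

The precise meaning of \eqref{ansatz} is the monodromy condition
\begin{equation}\label{mon}
\tau(x+\omega,\bt)=\varepsilon_\omega^N
\exp\Bigl(b\omega+\delta_\omega\bigl(Nx+\tfrac12N\omega-X(\bt)\bigr)\Bigr)\tau(x,\bt),
\qquad\omega\in\Lambda.
\end{equation}

\subsection{Collisions do not persist}

\begin{lemma}\label{L:collide}
The divisor of zeros of a primitive elliptic tau-function is regular for some $\bt$.
\end{lemma}

\begin{proof}
Among the $\bt$ with $\tau(\cdot,\bt)\not\equiv0$, choose $\bt^0$ for which $\tau\tau^+$ has
the largest number of distinct zeros on $E$. If this number is $2N$, the divisor is regular.
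Suppose it is smaller. By maximality no zero splits near $\bt^0$. Hence there is a holomorphic
function $a(\bt)$ such that locally
\[
\tau=(x-a(\bt))^{k_0}\cdot\text{unit},\qquad
\tau^+=(x-a(\bt))^{k_1}\cdot\text{unit},\qquad k_0+k_1\ge2.
\]
The right hand side of \eqref{fayp} vanishes at $x=a(\bt)$, because each term has order at least
$k_0+k_1-1$. Therefore
\[
\bigl(a(\bt)-a(\bt-[z^{-1}])\bigr)^{k_0}\bigl(a(\bt)-a(\bt+[z^{-1}])\bigr)^{k_1}=0.
\]
If $a$ depends on some $t_m$, take the least such $m$. The leading coefficient of this series
is then $\pm(\p_{t_m}a/m)^{k_0+k_1}\not\equiv0$, a contradiction. In the same way
\eqref{faym} shows that $a$ does not depend on the $\bar t_m$. So $a$ is a constant.

For $n\in\Z$ let $k_n$ be the order of vanishing of $\tau$ along the hyperplane $x=a+n\eta$.
The left hand side of \eqref{toda} vanishes there to order at least $2k_n$, so
$k_{n+1}+k_{n-1}\ge2k_n$. Also $0\le k_n\le N$. A bounded convex sequence on $\Z$ is constant.
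Since $k_0+k_1\ge2$, all $k_n$ are positive, and $\tau$ is not primitive.
\end{proof}

\subsection{Stationary zeros}\label{s:stat}

Suppose that $\tau$ vanishes on $a+\eta\Z$ for all $\bt$. Then $\ell=\ord\eta\le N$, and $\tau$
is divisible by $g(x)=\prod_{j=0}^{\ell-1}\sigma(x-a-j\eta)$. The function
$\kappa=g(x+\eta)g(x-\eta)/g^2(x)$ is elliptic and has no zeros or poles, so it is a non-zero
constant. Define $\tau_0$ by
\begin{equation}\label{factor}
\tau(x;t_1,t_2,\ldots;\bar t_1,\bar t_2,\ldots)
=g(x)\,\tau_0(x;t_1,t_2,\ldots;\kappa\bar t_1,\kappa^2\bar t_2,\ldots).
\end{equation}
For $x-x'=n\eta$ we have $g(x+\eta)g(x')=\kappa^ng(x)g(x'+\eta)$. The substitution
$z\to z/\kappa$ in the right hand side of \eqref{bil} absorbs the factor $\kappa^n$. It shows that
$\tau$ is a tau-function if and only if $\tau_0$ is. The function $\tau_0$ satisfies
\eqref{mon} with $N-\ell$ in place of $N$. Induction on $N$ proves Theorem \ref{T1}(d).

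\subsection{Initial data at a regular moment}\label{s:unique}

Suppose that the divisor of $\tau(\cdot,\bt^0)$ is regular. At $x=x_i$ the right hand side of
\eqref{toda} is non-zero, so $\dot x_i\ne0$. The positions and velocities thus form a point of
$M^\circ$.

\begin{lemma}\label{L:unique}
Two elliptic tau-functions that define the same point of $M^\circ$ at $\bt^0$ differ by a gauge
factor.
\end{lemma}

\begin{proof}
After gauge transformations both functions equal $\Pi(x)=\prod_i\sigma(x-x_i)$ at $\bt^0$.
Let $\Theta_\lambda$ be the $N$-dimensional space of entire functions $u$ such that $u/\Pi$ has
the multipliers $e^{\delta_\omega\lambda}$. If $\vartheta_1,\ldots,\vartheta_N$ is a basis of
$\Theta_0$, then the functions $\vartheta_a(x+\lambda/N)$ form a basis of $\Theta_\lambda$. We use
this basis also when $\lambda$ is a formal series.

Take either tau-function and put $u=\Pi w$, $\bar u=\Pi\bar w$ at $\bt^0$. By \eqref{mon},
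$u\in\Theta_{\lambda(z)}$ and $\bar u\in\Theta_{\bar\lambda(z)}$, where
\[
\lambda(z)=X(\bt^0)-X(\bt^0-[z^{-1}]),\qquad
\bar\lambda(z)=N\eta+X(\bt^0)-X(\bt^0-\overline{[z]}).
\]
The function $v$ has a simple pole at $x_i-\eta$ with residue $-\dot x_i$. The residue of
\eqref{lin1} at this point shows that $u$ and $\bar u$ are annihilated by the map
\[
A(z,\lambda):\Theta_\lambda\to\C^N,\qquad
u\mapsto\left(z\,\frac{u(x_i)}{\Pi'(x_i)}-\dot x_i\,\frac{u(x_i-\eta)}{\Pi(x_i-\eta)}\right)_{i=1}^N .
\]

For $\lambda\notin\Lambda$ we have $u=\Pi\sum_jc_j\phi(x-x_j,\lambda)$ with
$c_j=u(x_j)/\Pi'(x_j)$, and $A$ acts on the vector $(c_j)$ as $z-L(\lambda)$. By the
Frobenius-Stickelberger formula, $\det\vartheta_a(x_j+\lambda/N)$ is a non-zero constant times
$\sigma(\lambda)$. So in our basis $\det A$ is a non-zero constant times $R(z,\lambda)$, for all
$\lambda$.

Since $u,\bar u\ne0$, the series $\lambda(z)$ and $\bar\lambda(z)$ are the branches
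\eqref{branch}. Along these branches $\p_\lambda\det A\ne0$, so the kernel of $A$ over the field
of Laurent series is one-dimensional. Hence the $w$'s of our two tau-functions agree at $\bt^0$
up to an $x$-independent factor $1+O(z^{-1})$, and the $\bar w$'s up to an $x$-independent
factor $1+O(z)$. Both factors are removed by a gauge factor \eqref{gauge} which equals $1$ at
$\bt^0$.

Equations \eqref{lin} express all time derivatives of $w,\bar w$ at $\bt^0$ through
$w,\bar w$ at $\bt^0$. So the wave functions agree for all $\bt$. By \eqref{beta} the ratio of the
tau-functions does not depend on $\bt$, and it equals $1$ at $\bt^0$.
\end{proof}

In degree zero, \eqref{mon} and Legendre's relation force $\tau=f(\bt)e^{b'x}$ with constant
$b'$. Then $w,\bar w$ do not depend on $x$. The last step of the proof shows that $\tau$ is gauge
equivalent to the vacuum solution $\exp(-\sum mt_m\bar t_m)$.

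\section{The spectral curve}\label{s:curve}

\subsection{The curve in a ruled surface}

Let $\PP_x$ be the line bundle on $E$ whose local sections satisfy
$h(\lambda+\omega)=e^{\delta_\omega x}h(\lambda)$. It has degree zero, it is trivial exactly when
$x\in\Lambda$, and $\PP_x\otimes\PP_y=\PP_{x+y}$. By Legendre's relation,
$e^{\delta_\omega\lambda}$ is a nowhere vanishing section of $\PP_\omega$. For $x\notin\Lambda$,
the sections of $\PP_x$ with at most a simple pole at $\lambda=0$ are the multiples of
$\phi(x,\lambda)$.

Let $S$ be the quotient of $\C\times\mathbb P^1$ by the action
$(\lambda,z)\mapsto(\lambda+\omega,e^{-\delta_\omega\eta}z)$. It is a ruled surface
$\pi:S\to E$ with sections $S_0=\{z=0\}$ and $S_\infty=\{z=\infty\}$. We denote the pullback of
$\PP_x$ by the same symbol, so that $z$ is a meromorphic section of $\PP_{-\eta}$.

For each $I\in B$ the equation $R=0$ defines a curve $C=C_I\subset S$. It meets $S_\infty$ only at
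$P_\infty$ and $S_0$ only at $P_0$, both times transversally. So $C$ is smooth at the marked
points, $z$ has one simple pole and one simple zero on $C$, and $z^{-1}$, $z$ are local
parameters at $P_\infty$, $P_0$. Near these points we always take $\lambda$ close to $0$ and
$N\eta$ respectively. This trivializes all the $\PP_x$ there. If $I_1\ne0$ or
$N\eta\notin\Lambda$, then $C$ contains no fibre of $\pi$, and $\pi:C\to E$ is finite of degree
$N$.

\begin{lemma}\label{L:curve}
The points $P_\infty$ and $P_0$ lie on the same irreducible component of $C$. If $\ord\eta>N$,
then $C$ is reduced and irreducible, of arithmetic genus $N$.
\end{lemma}

\begin{proof}
On the normalization of any component, $z$ is a non-zero meromorphic section of a line bundle of
degree zero. So a component contains both marked points or neither. A component which contains
neither is not a fibre, and it has some degree $k\le N$ over $E$. The norm of $z$ then trivializes
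$\PP_{-k\eta}$, which is impossible if $\ord\eta>N$. In that case every component passes
through the smooth point $P_\infty$, so the divisor $C$ is reduced and irreducible.

Numerically $C$ is $NS_\infty$ plus a fibre, $S_\infty^2=0$, and the canonical class is
$-S_0-S_\infty$. The adjunction formula gives genus $N$.
\end{proof}

\subsection{Spectral sheaves}

By a \emph{spectral sheaf} on $C$ we mean a coherent sheaf $F$ which has no subsheaves with
finite support, is invertible near $P_\infty$ and $P_0$, and has $\chi(F)=0$. We write
$F[x]=F\otimes\PP_x$.

Locally in $x$, the cohomology of $F[x]$ is the kernel and cokernel of a square holomorphic
matrix. Its determinant $\theta_F(x)$ is defined up to a unit, and it vanishes exactly when
$H^0(F[x])\ne0$. The same holds in flat holomorphic families of sheaves. If
$\theta_F\not\equiv0$, its zeros form a divisor $D(F)$ on $E$, which depends holomorphically on
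$F$. We call $F$ \emph{admissible} if $\theta_F\not\equiv0$ and $\deg D(F)=N$.

For $\bt\in\T$ let $F^{\bt}$ be the sheaf which coincides with $F$ away from the marked points,
and whose germs at $P_\infty$ and $P_0$ are the germs of $F$ multiplied by $e^{\xi(\bt,z)}$ and
$e^{\bar\xi(\bt,z)}$ respectively. It is the tensor product of $F$ with a line bundle that depends
holomorphically on $I$ and $\bt$. So it is again a spectral sheaf, and
$(F^{\bt})^{\bt'}=F^{\bt+\bt'}$.

A point $q\in M^\circ$ gives a sheaf on $C_{I(q)}$ as follows. Write sections of
$V=\bigoplus_i\PP_{-x_i}$ as rows $h$. Let $V'\subset V$ be given by the condition
$\sum_ih_i(0)\dot x_i=0$, which says that $hL$ has no pole. Define $F_q$ by the exact sequence
\begin{equation}\label{Fq}
0\to\pi^*(V'\otimes\PP_\eta)(-S_\infty)\xrightarrow{\ h\,\mapsto\,zh-hL\ }\pi^*V\to F_q\to0.
\end{equation}
The determinant of this map is $R$, up to a unit. Hence $F_q$ is a sheaf on $C$ without finite
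subsheaves, and it is invertible at smooth points of $C$. The $F_q$ form a flat family. The first
term of \eqref{Fq} has no cohomology along the fibres of $\pi$, so $R\pi_*F_q=V$, with $z$ acting
by $h\mapsto hL$. Therefore $F_q$ is admissible and $D(F_q)=\sum_ix_i$.

\begin{lemma}\label{L:adm}
(a) If $F$ is admissible, then so is $F^{\bt}$ for every $\bt$.

(b) If $\ord\eta>N$, every torsion-free sheaf of rank one on $C$ with $\chi=0$ is admissible.
\end{lemma}

\begin{proof}
Let $\K$ be the dualizing sheaf of $C$, and let $G$ be a spectral sheaf with $\theta_G\equiv0$.
We claim that for all $x$ outside a countable set there is a non-zero element $e$ of
$H^0(G[x])$ or of $\Hom(G[x],\K)$ which vanishes identically near both marked points.

Let $d>0$ and $d'$ be the generic values of $h^0(G[x])$ and $h^0(G[x](-P_\infty))$. Choose $x$
so that these values are attained at all the points $x+n\eta$. We have $d'=d$ or $d'=d-1$.
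Note that multiplication by $z$ maps $G[x](-P_\infty)$ into $G[x-\eta]$.

If $d'=d$, all sections of all the sheaves $G[x+n\eta]$ vanish at $P_\infty$. For a non-zero
$e\in H^0(G[x])$ we obtain successively that $z^ke\in H^0(G[x-k\eta])$ for all $k\ge0$.

If $d'=d-1$, then $G[x+n\eta]$ and $G[x+n\eta](-P_\infty)$ both have $h^1=d$. By Serre duality,
\[
\Hom\bigl(G[x+n\eta](-P_\infty),\K\bigr)=\Hom\bigl(G[x+n\eta],\K\bigr)\ne0.
\]
For a non-zero $e\in\Hom(G[x],\K)$ we obtain successively that $z^ke\in\Hom(G[x+k\eta],\K)$ for
all $k\ge0$.

In both cases $z^ke$ is regular at $P_\infty$ for every $k$. So $e$ vanishes near $P_\infty$,
and by Lemma \ref{L:curve} also near $P_0$. This proves the claim.

(a) Suppose that $\theta_G\equiv0$ for $G=F^{\bt}$. The sheaves $F$ and $G$ agree away from the
marked points, so $e$ is also a section of $F[x]$ or a homomorphism $F[x]\to\K$. Then
$h^0(F[x])=h^1(F[x])>0$ for generic $x$, which contradicts admissibility. The degree of
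$D(F^{\bt})$ is constant by continuity.

(b) For a torsion-free sheaf on an integral curve no such $e$ exists, so $\theta_F\not\equiv0$.
The bundle $V=\pi_*F$ has rank $N$ and degree zero. A subbundle of positive degree would give
$H^0(V\otimes\PP_x)\ne0$ for all $x$, so $V$ is semistable. By Atiyah's classification
\cite{At57}, it is an iterated extension of line bundles $\PP_{-x_1},\ldots,\PP_{-x_N}$. The
determinant $\theta$ is multiplicative in extensions, so $D(F)=\sum_ix_i$.
\end{proof}

\begin{lemma}\label{L:recon}
Let $F$ be a sheaf on $C_I$ which is either $F_q^{\bt}$ with $I_1\ne0$, or a sheaf as in Lemma
\ref{L:adm}(b). If $D(F)$ is regular, then $F\cong F_{q'}$ for some $q'\in M^\circ$ with
$I(q')=I$.
\end{lemma}

\begin{proof}
In both cases $\pi:C\to E$ is finite, $V=\pi_*F$ is a bundle of rank $N$, and $z$ acts on it with
characteristic polynomial $R/\sigma(\lambda)$. As in the previous proof, $V$ is an iterated
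extension of the $\PP_{-x_i}$, where $D(F)=\sum_ix_i$. The $x_i$ are distinct, so
$V=\bigoplus_i\PP_{-x_i}$.

The operator $z$ is regular on the subsheaf $\pi_*(F(-P_\infty))$, which has colength one in $V$.
So its matrix has only a simple pole at $\lambda=0$, with a residue of rank at most one. The
$(i,j)$ entry is a section of $\PP_{x_{ij}-\eta}$, and $x_{ij}-\eta\notin\Lambda$. Hence this
entry is $a_ib_j\phi(x_{ij}-\eta,\lambda)$ for some numbers $a_i,b_j$. None of them is zero,
since $I_N\ne0$ and so the determinant is not zero.

Rescaling the summands of $V$, we make all $b_j=1$. The matrix becomes the Lax matrix of the point
$q'=(x_i,a_i)$, and \eqref{R} gives $I(q')=I$. The bundles $\pi_*F$ and $\pi_*F_{q'}$ are now
identified compatibly with $z$. Over a dense open subset of $E$ the algebra $\pi_*\mathcal O_C$ is
generated by $z$, and the bundles have no torsion. So the identification is
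$\pi_*\mathcal O_C$-linear, and $F\cong F_{q'}$.
\end{proof}

\section{The tau-function of a spectral sheaf}\label{s:tau}

\begin{proposition}\label{P:tau}
Let $F$ be admissible. Suppose that for some $\bt$ the divisor $D(F^{\bt})$ contains no whole
progression $a+\eta\Z$. Then there is an entire primitive elliptic tau-function $\tau_F$ such that
the divisor of $\tau_F(\cdot,\bt)$ is $D(F^{\bt})$ for every $\bt$.
\end{proposition}

The hypothesis holds for $F=F_q$, with $\bt=0$. It is automatic if $\ord\eta>N$.

\begin{proof}
By Lemma \ref{L:adm}, $D(F^{\bt})$ is defined for all $\bt$. Choose a holomorphic lift $X(\bt)$
of the sum of its points. Locally in $\bt$, put $\Pi(x,\bt)=\prod_i\sigma(x-x_i(\bt))$, where the
$x_i(\bt)$ are continuous lifts of these points with sum $X(\bt)$. This function is holomorphic,
because it is symmetric in the points of each cluster. Two local choices differ by a unit that
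depends only on $\bt$.

\medskip\noindent\emph{The Baker-Akhiezer section.}
Fix a generator $e_\infty$ of $F(P_\infty)$ near $P_\infty$ and a generator $e_0$ of $F$ near
$P_0$. For $x\notin D(F^{\bt})$ the sheaf $G=F^{\bt}[x]$ has no cohomology. So $G(P_\infty)$ has
a unique section $y(x,\bt)$ such that
\[
y=e^{\xi}w\,e_\infty,\quad w=1+O(z^{-1})\quad\text{near }P_\infty .
\]
Near $P_0$ we write $y=e^{\bar\xi}\bar w\,e_0$, with $\bar w=w_0+O(z)$. By uniqueness
$y(x+\omega)=e^{\delta_\omega\lambda}y(x)$, that is,
\begin{equation}\label{bloch}
w(x+\omega)=e^{\delta_\omega\lambda_\infty(z)}w(x),\qquad
\bar w(x+\omega)=e^{\delta_\omega\lambda_0(z)}\bar w(x).
\end{equation}

To find the singularities of $y$, we work locally in $(x,\bt)$. Take an effective Cartier divisor
$Z$ on $C$ which avoids the marked points and is so ample that $H^1(G(Z+P_\infty))=0$. On the
space $H^0(G(Z+P_\infty))$ consider three linear maps: the polar part $Y$ along $Z$, the polar
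part $l_\infty$ at $P_\infty$, and the value $l_0$ at $P_0$. The square matrix $(Y,l_\infty)$
computes the cohomology of $G$. The square matrix $(Y,l_0)$ computes that of
$G(P_\infty-P_0)$, which is isomorphic to $F^{\bt}[x+\eta]$ through multiplication by $z$. Up to
units, their determinants are therefore $\Pi(x)$ and $\Pi(x+\eta)$.

The section $y$ solves $Yy=0$, $l_\infty y=1$. By Cramer's rule, $\Pi(x)y$ is holomorphic in
$(x,\bt)$, and $w_0=l_0y$ is a unit times $\Pi(x+\eta)/\Pi(x)$. This unit is elliptic by
\eqref{bloch}, so it does not depend on $x$:
\begin{equation}\label{w0}
w_0(x,\bt)=c(\bt)\,\frac{\Pi(x+\eta,\bt)}{\Pi(x,\bt)},\qquad c(\bt)\ne0.
\end{equation}
In particular, the coefficients of both $w$ and $\hat w$ are holomorphic where $\Pi(x,\bt)\ne0$.

\medskip\noindent\emph{The linear problems.}
Determine $b_{mj}$ and $\bar b_{mj}$ from $w$ and $\bar w$ as in section \ref{s:toda}. For
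generic $x$ the expressions
\[
\p_{t_m}y-\sum_{j=0}^mb_{mj}z^jy(x+j\eta),\qquad
\p_{\bar t_m}y-\sum_{j=1}^m\bar b_{mj}z^{-j}y(x-j\eta)
\]
are sections of $G$ away from the marked points. The first is regular at $P_\infty$ by the choice
of $b_{mj}$, and at $P_0$ because $j\ge0$. The second is regular at $P_0$ by the choice of
$\bar b_{mj}$, and at $P_\infty$ because $j\ge1$ and the leading term of $w$ is constant. Since
$H^0(G)=0$, both vanish. This is \eqref{lin}.

The existence theorem of section \ref{s:toda} now applies at any $\bt^0$, for all $x_0$ outside a
countable set. So $d\beta=0$ and \eqref{betashift} hold as identities of meromorphic functions.

\medskip\noindent\emph{The prefactor.}
Put $\alpha_s=\beta_s-\p_s\log\Pi$. As a function of $x$, it has poles only in $D(F^{\bt})$.
Equations \eqref{betashift}, \eqref{w0} and \eqref{beta}, \eqref{bloch} give
\[
\alpha_s(x+\eta)-\alpha_s(x)=\p_s\log c(\bt),\qquad
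\alpha_s(x+\omega)-\alpha_s(x)=\delta_\omega\gamma_s(\bt),
\]
where $\gamma_s$ does not depend on $x$ or $\omega$. By the first relation, a pole at $a$ produces
poles at all points of $a+\eta\Z$. So $\alpha_s$ is entire in $x$ for $\bt$ in the non-empty open
set where $D(F^{\bt})$ contains no progression.

For such $\bt$ the second relation shows that $\p_x\alpha_s$ is an entire elliptic function, hence
a constant. It then reads $\omega\,\p_x\alpha_s=\delta_\omega\gamma_s$ for all $\omega$, and
Legendre's relation gives $\p_x\alpha_s=0$. The function $\p_x\alpha_s$ does not depend on the
local choice of $\Pi$. By analytic continuation it vanishes for all $\bt$.

Thus $\alpha=\sum_s\alpha_sds$ is a closed form independent of $x$. It is holomorphic, as one sees
by evaluating it at a point $x\notin D(F^{\bt})$. Also $c$ is a constant, say $c=e^{b\eta}$. Put
\begin{equation}\label{tauF}
\tau_F=e^{bx}\,\Pi(x,\bt)\exp\int^{\bt}\alpha .
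\end{equation}
These local expressions satisfy $d\log\tau_F=\beta$ and differ by constant factors. Since $\T$ is
simply connected, they glue to an entire function. By \eqref{w0} we have $\tau_F^+/\tau_F=w_0$.
Hence \eqref{bil} holds outside a countable set of $x$, and by continuity for all $x$. The
remaining assertions are clear from \eqref{tauF}.
\end{proof}

\section{Dynamics in higher times}\label{s:dyn}

Let $q\in M^\circ$ and $\tau_q=\tau_{F_q}$. We show that near $\bt=0$ the zeros $x_i(\bt)$ of
$\tau_q$ obey the Hamiltonian equations of \cite{PZ21}. The derivation does not rely on that
paper.

\subsection{Velocities of the zeros}

The formulas to be proved are continuous in $q$, so we may assume that $I_1I_{N-1}\ne0$.

Let $s=t_m$, and set the other times to zero. For small $s$ the determinant $\theta$ has a simple
zero at $x_i(s)$. So $F_q^{\bt}[x_i(s)]$ has a one-dimensional space of sections. It is spanned by
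a row $h(s,\lambda)$ which is holomorphic in $s$ and equals the $i$-th basis vector at $s=0$. This
row is holomorphic for $\lambda\notin\Lambda$. Moreover,
\[
h_i(s,\lambda+\omega)=e^{\delta_\omega(x_i(s)-x_i(0))}h_i(s,\lambda),\qquad
h\,e^{-sL^m}\ \text{is holomorphic at }\lambda=0.
\]
The second condition is the definition of $F_q^{\bt}$ at $P_\infty$, since $e^{-sz^m}$ is a unit
at the other points over $\lambda=0$.

Put $\rho=\p_sh_i|_{s=0}$. Then $\rho(\lambda+\omega)=\rho(\lambda)+\delta_\omega\p_sx_i$, and
$\rho-(L^m)_{ii}$ is holomorphic at $0$. The function $\rho-\p_sx_i\,\zeta(\lambda)$ is elliptic
and has at most one pole on $E$, so its residue is zero. For $s=\bar t_m$ the same argument
applies with $L^{-m}$ and the point $\lambda=N\eta$. We obtain
\begin{equation}\label{vel}
\p_{t_m}x_i=\res_{\lambda=0}(L^m)_{ii},\qquad
\p_{\bar t_m}x_i=\res_{\lambda=N\eta}(L^{-m})_{ii}.
\end{equation}
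In particular, $\p_{t_1}x_i$ is the coordinate $\dot x_i$ of $q$. So \emph{$\tau_q$ defines the
point $q$ at $\bt=0$}.

Exactly one eigenvalue of $L$ is unbounded as $\lambda\to0$, and exactly one tends to zero as
$\lambda\to N\eta$. They belong to the branches \eqref{branch}. The other eigenvalues do not
contribute to the following residues:
\[
\res_{\lambda=0}\tr L^m=\res_{P_\infty}z^md\lambda=mH_m,\qquad
\res_{\lambda=N\eta}\tr L^{-m}=\res_{P_0}z^{-m}d\lambda=-m\bar H_m.
\]
The $i$-th row of $L$ is proportional to $e^{p_i}$, so $\p_{p_i}\tr L^n=n(L^n)_{ii}$ for all
$n\in\Z$. Therefore \eqref{vel} becomes
\begin{equation}\label{half}
\p_{t_m}x_i=\frac{\p H_m}{\p p_i},\qquad\p_{\bar t_m}x_i=\frac{\p\bar H_m}{\p p_i}.
\end{equation}

\subsection{Hamiltonian equations}\label{s:ham}

Whenever $D(F_q^{\bt})$ is regular, let $q(\bt)\in M^\circ$ be the point defined by $\tau_q$ at
time $\bt$. It is holomorphic in $(q,\bt)$. By Lemma \ref{L:unique}, the translate
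$\tau_q(x,\bt+\bt')$ is gauge equivalent to $\tau_{q(\bt)}(x,\bt')$. So the maps
$q\mapsto q(\bt)$ form a local action of $\T$ on $M^\circ$.

If $I_1(q)\ne0$, Lemma \ref{L:recon} gives $F_q^{\bt}\cong F_{q'}$ with $I(q')=I(q)$. Comparing
the positions and velocities of the zeros, we see that $q'=q(\bt)$. By continuity,
\begin{equation}\label{cons}
I(q(\bt))=I(q)\qquad\text{whenever $q(\bt)$ is defined.}
\end{equation}

Compare the generator of the $t_m$-flow with the Hamiltonian vector field of $H_m$. They agree on
the $x_i$ by \eqref{half}. Both annihilate the $I_k$, the first by \eqref{cons} and the second by
involutivity. By \eqref{bezout}, the functions $x_i,I_k$ are local coordinates on a dense subset
of $M^\circ$. So the two vector fields coincide. The same holds for $\bar t_m$ and $\bar H_m$.

\section{The completed phase space}\label{s:M}

\subsection{Proof of Theorem \ref{T1}}

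Let $\tau$ be primitive of degree $N\ge1$. By Lemma \ref{L:collide} it defines a point
$q\in M^\circ$ at some time $\bt^0$. By Lemma \ref{L:unique} it is gauge equivalent to
$\tau_q(x,\bt-\bt^0)$. Proposition \ref{P:tau} now gives (a) for $\tau$. The general case of (a)
follows from (d), proved in section \ref{s:stat}, and from the description of degree zero at the
end of section \ref{s:unique}.

For $\bt\in\T$ let $M_{\bt}\subset M$ consist of the classes whose divisor at time $\bt$ is
regular. Taking positions and velocities at that time defines a map
\[
\chi_{\bt}:M_{\bt}\to M^\circ .
\]
It is injective by Lemma \ref{L:unique}, and surjective because of the functions $\tau_q$. The
sets $M_{\bt}$ cover $M$ by Lemma \ref{L:collide}. The transition map
$\chi_{\bt'}\chi_{\bt}^{-1}$ is $q\mapsto q(\bt'-\bt)$, which is holomorphic on an open set. This
gives a holomorphic atlas on $M$.

For a given class and all large $K$, the regular times form the complement of a proper analytic
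subset of $\T_K$. So any two classes lie in a common chart $M_{\bt}$, and $\bt$ can be taken from
a fixed countable dense subset of $\T$. Since $M^\circ$ is connected, $M$ is a connected Hausdorff
manifold with a countable base, of dimension $2N$.

In the charts, time translations are again given by the maps $q\mapsto q(\bt)$. So they form a
holomorphic action of $\T$, defined for all times. Every point is moved into $M_0$ by arbitrarily
small translations, so $M_0\cong M^\circ$ is dense. In the chart $\chi_{\bt}$ the map $D$ is
$q\mapsto D(F_q^{-\bt})$, which is holomorphic.

It remains to see that the transition maps preserve $\Omega$. The pairs
$(q,\bt)\in M^\circ\times\T_K$ for which $q(\bt)$ is defined form the complement of a proper
analytic subset, and this complement is connected. The difference between $\Omega$ and its
pullback under $q\mapsto q(\bt)$ is holomorphic on it. Near $\bt=0$ the difference vanishes,
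because the local flows are Hamiltonian by section \ref{s:ham}. Hence it vanishes everywhere.

So the forms $\chi_{\bt}^*\Omega$ glue to a symplectic form on $M$. By \eqref{cons} the functions
$I_k\circ\chi_{\bt}$ glue to a holomorphic map $I:M\to B$, and with them the Hamiltonians. The
Hamiltonian equations hold on the dense set $M_0$, and therefore on $M$. This proves (b) and
(c).\qed

\subsection{Proof of Theorem \ref{T2}}

By Lemma \ref{L:curve}, the $C_I$ form a flat family over $B$ of integral curves of genus $N$ on
a smooth surface, with the section $P_\infty$ through smooth points. For such a family the
torsion-free sheaves of rank one with $\chi=0$ have a fine moduli space $\mathcal J$, the relative
compactified Jacobian. It is projective over $B$ \cite{AK80}, and it is flat over $B$ with integral
fibres of dimension $N$ \cite{AIK77}. Thus $\mathcal J$ is reduced and irreducible, of dimension
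$2N$.

By Lemma \ref{L:adm}(b) and Proposition \ref{P:tau}, each $F\in\mathcal J$ gives a tau-function
$\tau_F$. Its gauge class is determined by the divisors $D(F^{\bt})$, by Lemmas \ref{L:collide}
and \ref{L:unique}. We obtain a map $j:\mathcal J\to M$.

In the chart $\chi_{\bt}$ this map sends $F$ to the positions and velocities of the points of
$D(F^{\bt})$, so it is holomorphic. It is surjective, since $j(F_q^{-\bt})=\chi_{\bt}^{-1}(q)$.
If $j(F)=\chi_{\bt}^{-1}(q)$, then Lemma \ref{L:recon} and \eqref{vel} give $F^{\bt}\cong F_q$.
So $j$ is injective and commutes with the projections to $B$. A holomorphic bijection from a
reduced pure-dimensional complex space onto a manifold is biholomorphic \cite{GR84}. Hence
$M\cong\mathcal J$.

In particular $I$ is proper, and so is $(I,D)$. On the compactified Jacobian of an integral
projective curve, the locus $H^0(F)\ne0$ is the support of an ample divisor \cite{So94}. The same
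is then true of its translate $\{F:H^0(F[x])\ne0\}$. A fibre of $(I,D)$ over $(I,D_0)$ is compact,
and it misses this translate when $x\notin D_0$. So the fibre is finite.

A proper map with finite fibres between connected complex manifolds of equal dimension is finite,
flat and surjective. Its degree can be computed over a regular divisor, where the fibre lies in
$M^\circ$. Since $I_N\ne0$ forces all velocities to be non-zero, \eqref{bezout} shows that the
degree is $N!$.\qed

\section{Examples}\label{s:ex}

We use the identity
$\sigma(x+\eta)\sigma(x-\eta)=\sigma^2(x)\sigma^2(\eta)\bigl(\wp(\eta)-\wp(x)\bigr)$.

For $N=1$ there are no collisions, and $M=M^\circ=E\times\C^*$. Equations \eqref{vel} give
$\dot x_1=I_1$ and $\p_{\bar t_1}x_1=-\sigma^2(\eta)/I_1$. The Toda equation \eqref{toda} then
reduces to
\[
\p_{t_1}\p_{\bar t_1}\log f=-\sigma^2(\eta)\wp(\eta).
\]
So the prefactor $\exp(-\sum mt_m\bar t_m)$ is possible only if $\sigma^2(\eta)\wp(\eta)=1$, as in
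the rational limit.

For $N=2$ write $x_{1,2}=\frac12X\pm d$. The function $r=\wp(d)$ is a coordinate on the line of
divisors with sum $X$. From \eqref{Ik} we get
\[
\dot X=I_1,\qquad 4\dot d^{\,2}=I_1^2+4\sigma^2(\eta)I_2\bigl(\wp(2d)-\wp(\eta)\bigr).
\]
The duplication formula for $\wp$ turns the second equation into
\begin{equation}\label{N2}
\dot r^2=\tfrac14I_1^2P(r)+\sigma^2(\eta)I_2\,Q(r),
\end{equation}
where
\[
P=4r^3-g_2r-g_3,\qquad Q=\bigl(r^2+\tfrac14g_2\bigr)^2+2g_3r-\wp(\eta)P.
\]
By density, \eqref{N2} holds on all of $M$.

The roots of $P$ correspond to double zeros of $\tau$, and $Q\ne0$ there. So $r$ passes through
a collision with a finite non-zero speed, while $x_1-x_2$ has a square root branch point in $t_1$.
The two signs of $\dot r$ distinguish the $2!$ solutions of Theorem \ref{T2} which start from a
given double zero.

Now let $2\eta\in\Lambda$. Then $Q=(r-r_1)^2(r-r_2)^2$, where $r_1,r_2$ correspond to
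$x_1-x_2=\eta$. Suppose that a point of $M$ had $I_1=0$ and $r=r_1$. By \eqref{N2} the flow of
$I_1$ would keep $r=r_1$. The flow of $I_2$ moves both zeros equally and also preserves $r$. All
Hamiltonians are functions of $I_1$ and $I_2$, so the divisor would never become regular. This
contradicts Lemma \ref{L:collide}. Thus the image of $(I,D)$ is dense but not closed, and $I$ is
not proper. The conclusion of Theorem \ref{T2} fails for $\ord\eta=N=2$.

\section{Conclusion}

We have classified the tau-functions of the 2DTL hierarchy of the form \eqref{ansatz}, for every
step $\eta\notin\Lambda$. Apart from explicit stationary factors, which occur only for torsion
$\eta$, they are the points of one symplectic manifold. The RS flows found in \cite{PZ21} extend to
complete flows on it. In particular, for any complex initial data, every symmetric elliptic
function of the RS coordinates that is finite at the initial point is meromorphic in all the
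times. For $\ord\eta>N$ the manifold is the relative compactified Jacobian of the spectral curves.
Every elliptic polynomial of degree $N$ is then the initial value of $N!$ solutions on each curve,
counted with multiplicity.

For $\ord\eta\le N$ we have constructed $M$ only as a complex manifold. We have not described its
algebraic structure or its level sets in that case.

\end{document}
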